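\documentclass[12pt, onecolumn, letterpaper]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\ev}{ev}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CSS}{\mathrm{CSS}}

\begin{document}
\title{The Distance of Quantum Locally Recoverable Codes \\ via the Johnson Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum locally recoverable code (qLRC) with locality $r$ can restore an erased qudit from $r$ other qudits. Sharma, Ramkumar, and Tamo constructed qLRCs from good polynomials, and bounded their minimum distance from below when the good polynomial comes from a group of affine maps. Their proof counts the roots of an auxiliary product polynomial by applying the expander mixing lemma to Schreier graphs. In this paper, we give a short elementary proof of the same bound. The translates of a single codeword under the group all have the same weight, and any two distinct translates share few zeros. The Johnson bound for these translates is exactly the desired inequality. We also shorten the proof that the underlying classical code contains its dual. Finally, a separate argument using B\'ezout's theorem extends the distance bound to every good polynomial.
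\end{abstract}

\section{Introduction}
A distributed storage system should be able to rebuild a failed node without reading many of the others. Locally recoverable codes (LRCs) \cite{Gopalan} meet this need by making each code symbol a function of at most $r$ other symbols. Tamo and Barg \cite{Tamo} obtained LRCs of optimal distance from good polynomials, which are polynomials of degree $r+1$ that are constant on each repair group.

Golowich and Guruswami \cite{Golowich} defined quantum LRCs (qLRCs) and constructed them from the good polynomial $x^{r+1}$. Sharma, Ramkumar, and Tamo \cite{SRT} then gave a construction for any good polynomial. In both works the difficult parameter is the minimum distance $\delta$, because the underlying classical code has words of weight $r+1$, and one must show that all words of small weight lie in its dual. The main distance result of \cite{SRT}, Theorem~20 there, concerns good polynomials that come from subgroups of the affine general linear group. It states that
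\begin{equation}\label{eq:distance}
\delta \ge n\left(1-\frac{1}{2p}-\sqrt{\frac{1}{4p^2}+\frac{p-1}{p}\cdot\frac{\ell-1}{n}}\right),
\end{equation}
where $n$ is the length, $p$ is the least prime dividing $r+1$, and $\ell$ is a degree parameter of the construction.

Our aim is to give a simple proof of \eqref{eq:distance}. A codeword outside the dual has at least $p$ distinct translates under the group. These translates have equally many zeros, and any two of them have at most $\ell-1$ zeros in common. One application of the Cauchy--Schwarz inequality, as in the Johnson bound \cite{Johnson}, then gives \eqref{eq:distance}. We also prove all the properties of the construction that we use, so no result of \cite{SRT} is assumed.

In addition, we show by a separate argument that \eqref{eq:distance} holds for every good polynomial, whether or not it comes from a group. We have not found either argument in the literature.

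Section~\ref{sec:prelim} collects definitions and describes the earlier proofs. Section~\ref{sec:construction} recalls the construction and verifies its basic properties, and Section~\ref{sec:AGL} recalls the affine setting. The distance bounds are proved in Section~\ref{sec:distance}, and Section~\ref{sec:conclusion} closes with two questions.

\section{Preliminaries}\label{sec:prelim}
An $[n,k]_q$ code $\cC$ is a subspace of $\F_q^n$ of dimension $k$. Its dual $\cC^\perp$ is taken with respect to the usual dot product, and $\cC$ is \emph{dual-containing} if $\cC^\perp\subseteq\cC$. The support of a vector is the set of its nonzero coordinates, and its weight is the size of its support.

\subsection{Classical and Quantum Locally Recoverable Codes}
A classical code has locality $r$ if every coordinate of a codeword is determined by a fixed set of at most $r$ other coordinates. A quantum code has locality $r$ if the erasure of any one qudit can be undone by a channel that accesses at most $r$ other qudits. We write $[[n,\kappa,\delta]]_q$ for a quantum code that encodes $\kappa$ qudits into $n$ qudits with minimum distance $\delta$. Quantum codes enter our arguments only through the CSS construction and its locality criterion.

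\begin{prop}[\cite{CS,Steane,Ketkar,Golowich}]\label{prop:css}
Let $\cC$ be a dual-containing $[n,k]_q$ code with $k>n/2$. Then $\CSS(\cC,\cC)$ is an $[[n,2k-n,\delta]]_q$ quantum code, where $\delta$ is the least weight of a word in $\cC\setminus\cC^\perp$. If every coordinate lies in the support of a word of $\cC^\perp$ of weight at most $r+1$, then both $\cC$ and $\CSS(\cC,\cC)$ have locality $r$.
\end{prop}

\subsection{Prior Work on the Distance Bound}
A bound of the form \eqref{eq:distance} first appeared in \cite[Theorem~62]{Golowich}, for the codes of that paper and prime $r+1$. The proof splits a codeword into a low-degree part and a part lying in the dual, and cancels the latter by subtracting translates. It then multiplies the resulting differences together and counts the roots of the product, with multiplicity, in each repair group. The authors note that the outcome resembles the Johnson bound, and leave open whether there is a reason for this \cite[Section~1.2.2]{Golowich}.

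For composite $r+1$, some of the differences may vanish identically. In \cite{SRT} these factors are omitted, and the roots of the remaining product are counted as edges of Schreier graphs. The proof computes the second eigenvalue of these graphs, applies the expander mixing lemma, sums over the repair groups, and optimizes over the order of a stabilizer. More recently, Guruswami, Kshirsagar, and Trivedi \cite{GKT} extended the product polynomial method to local recovery from several erasures. In the single-erasure case, their theorem assumes that $r+1$ is prime.

We keep the splitting and the cancellation from \cite{Golowich}. Two further ideas come from \cite{SRT}: dividing out a difference of affine maps to reach degree $\ell-1$, and using $p$ as a lower bound on the index of a stabilizer. Our change is to regard the translates themselves as a constant-weight code. This removes the product polynomial, the graphs and their eigenvalues, the count within each repair group, and the final optimization.

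\section{The Construction}\label{sec:construction}
Let $A=\{\alpha_1,\ldots,\alpha_n\}\subseteq\F_q$ be partitioned into $b=n/(r+1)$ sets $A_1,\ldots,A_b$ of size $r+1$, which we call \emph{blocks}. A \emph{good polynomial} \cite{Tamo} is a polynomial $g\in\F_q[x]$ of degree $r+1$ that is constant on every block. Fix such a $g$, and list the $N=b(r-1)=n-2b$ polynomials
$$x^ig(x)^j,\qquad 1\le i\le r-1,\quad 0\le j\le b-1,$$
as $\varphi_1,\ldots,\varphi_N$ in order of increasing degree. Their degrees are the integers from $0$ to $n-1$ that are congruent to neither $0$ nor $-1$ modulo $r+1$. The map $d\mapsto n-1-d$ reverses this list of integers, so
\begin{equation}\label{eq:symmetry}
\deg\varphi_i+\deg\varphi_{N+1-i}=n-1\qquad(1\le i\le N).
\end{equation}

\begin{construction}[{\cite[Construction~8]{SRT}}]\label{constr}
Let $n/2<k\le n-b$, and let $(u_1,\ldots,u_n)\in\F_q^n$ be a nonzero vector with
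\begin{equation}\label{eq:multipliers}
\sum_{i=1}^n u_i^2\alpha_i^j=0\qquad(0\le j\le n-2).
\end{equation}
Put $S_1=\{\varphi_1,\ldots,\varphi_{k-b}\}$, $S_2=\{1,g,\ldots,g^{b-1}\}$, and $S=S_1\cup S_2$. Define
$$\cC=\{\ev(f):f\in\Span(S)\},\qquad \ev(f)=(u_1f(\alpha_1),\ldots,u_nf(\alpha_n)).$$
The largest degree in $S_1$ is denoted by $\ell$.
\end{construction}

Any $n-1$ columns of the Vandermonde system \eqref{eq:multipliers} are linearly independent, so every $u_i$ is nonzero. Thus the weight of $\ev(f)$ is $n$ minus the number of zeros of $f$ in $A$. The next statement is \cite[Theorem~10]{SRT}, together with the one fact about $\cC^\perp$ that the distance bound needs.

\begin{theorem}\label{th:construction}
The code $\cC$ is a dual-containing $[n,k]_q$ code, and $\ev(m)\in\cC^\perp$ for every function $m:A\to\F_q$ that is constant on every block. Consequently, $\cC$ has locality $r$, and $\CSS(\cC,\cC)$ is an $[[n,2k-n,\delta]]_q$ code with locality $r$.
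\end{theorem}
\begin{proof}
The $k$ members of $S$ have distinct degrees less than $n$, so their evaluations are linearly independent. Hence $\dim\cC=k$. For the same reason, the $b$ members of $S_2$ form a basis of the $b$-dimensional space of functions on $A$ that are constant on every block.

Let $T=\{\varphi_1,\ldots,\varphi_{n-k-b}\}\cup S_2$, a subset of $S$ of size $n-k$. We claim that the product of a member of $S$ and a member of $T$ agrees on $A$ with a polynomial of degree at most $n-2$. If the factors are $\varphi_i$ and $\varphi_j$, then $i+j\le N$, and the claim follows from \eqref{eq:symmetry}. Otherwise one factor lies in $S_2$, and the product is $x^ig^j$ with $i\le r-1$. Being constant on every block, $g^j$ agrees on $A$ with a member of $\Span(S_2)$, which has degree at most $n-r-1$. This proves the claim.

By \eqref{eq:multipliers}, $\ev(\Span(T))$ is therefore orthogonal to $\cC$. Its dimension is $n-k$, so it equals $\cC^\perp$. The first assertion now follows from $S_2\subseteq T\subseteq S$. For the second, take $m$ to be the indicator function of a block and apply Proposition~\ref{prop:css}.
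\end{proof}

\section{Good Polynomials from Affine Maps}\label{sec:AGL}
The affine general linear group AGL consists of the maps $x\mapsto ax+c$ with $a\in\F_q^*$ and $c\in\F_q$, under composition. The setting of \cite{SRT} is that each block is an orbit of a subgroup $H$ of AGL of order $r+1$. Since these orbits have size $|H|$,
\begin{equation}\label{eq:free}
t(\alpha)\ne t'(\alpha)\qquad\text{for all }\alpha\in A\text{ and all distinct }t,t'\in H.
\end{equation}
The good polynomial used there is $g(x)=\prod_{t\in H}(x-t(\beta))$, for any $\beta\in\F_q$. To see that it is good, let $s(x)=ax+c$ belong to $H$. Then $a^{|H|}=1$ by Lagrange's theorem, and
$$g(s(x))=\prod_{t\in H}\bigl(s(x)-s(t(\beta))\bigr)=a^{|H|}g(x)=g(x).$$

The bound in \cite[Theorem~20]{SRT} is stated for $H=\{ax+c:a\in M,\ c\in B\}$, where $M$ is a multiplicative subgroup of a subfield $\mathbb{K}$ and $B\subseteq\F_q$ is a $\mathbb{K}$-subspace. We will not need this form of $H$.

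\section{Distance Bounds}\label{sec:distance}

\subsection{Good Polynomials from Subgroups of AGL}
We now prove the main theorem. Its last step is the standard proof of the Johnson bound \cite{Johnson}, known for set systems as Corr\'adi's lemma \cite[Chapter~2]{Jukna}, which we write out in full.

\begin{theorem}\label{th:main}
Let $\cC$ be given by Construction~\ref{constr}, and suppose that the blocks are orbits of a subgroup $H$ of $\mathrm{AGL}$ of order $r+1$. Let $p$ be the least prime dividing $r+1$. Then the minimum distance $\delta$ of $\CSS(\cC,\cC)$ satisfies \eqref{eq:distance}.
\end{theorem}
\begin{proof}
Let $\ev(f)\in\cC\setminus\cC^\perp$, where $f=\gamma+m$ with $\gamma\in\Span(S_1)$ and $m\in\Span(S_2)$. Let $z$ be the number of zeros of $f$ in $A$.

The group $H$ permutes $A$, so it acts on functions on $A$ by composition. By Theorem~\ref{th:construction}, $f$ is nonconstant on some block, so it is not fixed by $H$. The size of its orbit is thus a divisor of $r+1$ larger than $1$. Hence there are $t_1,\ldots,t_p\in H$ for which $f\circ t_1,\ldots,f\circ t_p$ are distinct functions on $A$. Their zero sets $Z_1,\ldots,Z_p\subseteq A$ all have size $z$.

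Write $\gamma(X)-\gamma(Y)=(X-Y)\Delta(X,Y)$, where $\Delta$ has total degree at most $\ell-1$. Let $i\ne j$. Since $m$ is constant on every block, for $x\in A$ we have
$$f(t_i(x))-f(t_j(x))=\bigl(t_i(x)-t_j(x)\bigr)\,\Delta\bigl(t_i(x),t_j(x)\bigr).$$
The first factor has no zero in $A$, by \eqref{eq:free}. The second is a polynomial in $x$ of degree at most $\ell-1$, and it is nonzero because $f\circ t_i\ne f\circ t_j$ on $A$. Therefore $|Z_i\cap Z_j|\le\ell-1$.

Let $\nu(\alpha)$ be the number of indices $i$ with $\alpha\in Z_i$. By the Cauchy--Schwarz inequality,
$$\frac{(pz)^2}{n}=\frac1n\Bigl(\sum_{\alpha\in A}\nu(\alpha)\Bigr)^2\le\sum_{\alpha\in A}\nu(\alpha)^2=\sum_{i,j=1}^p|Z_i\cap Z_j|\le pz+p(p-1)(\ell-1).$$
Dividing by $p^2$ gives
\begin{equation}\label{eq:quadratic}
\frac{z^2}{n}\le\frac1p\,z+\Bigl(1-\frac1p\Bigr)(\ell-1),
\end{equation}
that is, $\bigl(\frac zn-\frac1{2p}\bigr)^2\le\frac1{4p^2}+\frac{p-1}{p}\cdot\frac{\ell-1}{n}$. Since $\ev(f)$ has weight $n-z$, this proves \eqref{eq:distance}.
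\end{proof}

Using just two of the translates gives a second bound.

\begin{cor}\label{cor:half}
Under the hypotheses of Theorem~\ref{th:main}, $\delta\ge(n-\ell+1)/2$.
\end{cor}
\begin{proof}
In the proof above, $n\ge|Z_1\cup Z_2|\ge2z-(\ell-1)$.
\end{proof}

When $r+1$ is even, this is at least as strong as \eqref{eq:distance}. Indeed, with $\rho=(\ell-1)/n\in[0,1]$, the inequality $\frac{1+\rho}{2}\le\frac14+\sqrt{\frac1{16}+\frac\rho2}$ reduces to $\rho^2\le\rho$. For instance, the code in \cite[Example~12]{SRT} has $n=32$, $r=3$, and $\ell=21$. For it, \eqref{eq:distance} gives $\delta\ge5$, while Corollary~\ref{cor:half} gives $\delta\ge6$.

\subsection{Arbitrary Good Polynomials}
This subsection goes beyond the result of \cite{SRT} and is not needed for Theorem~\ref{th:main}. Without a group there are no translates, so we count pairs of zeros in a common block, as in \cite{Golowich,SRT}. We bound their number by viewing them as common points of two plane curves.

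\begin{prop}[B\'ezout's theorem {\cite[Chapter~5]{Fulton}}]\label{prop:bezout}
Nonzero polynomials $F,G\in\F_q[X,Y]$ with no nonconstant common factor have at most $\deg F\cdot\deg G$ common zeros in $\F_q^2$.
\end{prop}

\begin{theorem}\label{th:general}
The bound \eqref{eq:distance} holds for every code given by Construction~\ref{constr}.
\end{theorem}
\begin{proof}
Take $f=\gamma+m$ and $z$ as in the proof of Theorem~\ref{th:main}. By Theorem~\ref{th:construction}, $\gamma\ne0$. Its degree $d$ is the degree of a member of $S_1$, so $d\le\ell$ and $r+1$ does not divide $d$. Hence $e=\gcd(r+1,d)$ is at most $(r+1)/p$. Write
$$g(X)-g(Y)=DF,\qquad\gamma(X)-\gamma(Y)=DG,$$
where $D$ is the greatest common divisor of the two left-hand sides in $\F_q[X,Y]$. Let $\theta=\deg D$. Since $X-Y$ divides $D$, we have $\theta\ge1$ and $\deg G\le\ell-1$. The homogeneous part of $D$ of degree $\theta$ divides both $X^{r+1}-Y^{r+1}$ and $X^d-Y^d$, so it divides their greatest common divisor $X^e-Y^e$. It follows that $\theta\le e$ and that $Y^\theta$ has a nonzero coefficient in $D$.

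Let $z_i$ be the number of zeros of $f$ in $A_i$. There are $\sum_iz_i^2$ ordered pairs $(\alpha,\beta)$ of zeros of $f$ in a common block. Each satisfies $g(\alpha)=g(\beta)$ and $\gamma(\alpha)=-m(\alpha)=-m(\beta)=\gamma(\beta)$, so it is a zero of $D$ or a common zero of $F$ and $G$. At most $\theta z$ pairs are zeros of $D$, because $D(\alpha,Y)$ has degree $\theta$ for every $\alpha$. By the Cauchy--Schwarz inequality and Proposition~\ref{prop:bezout},
$$\frac{z^2}{b}\le\sum_{i=1}^bz_i^2\le\theta z+(r+1-\theta)(\ell-1).$$
Thus the inequality $z^2/n\le\tau z+(1-\tau)(\ell-1)$ holds at $\tau=\theta/(r+1)\le1/p$. It also holds at $\tau=1$, since $z\le n$. Being affine in $\tau$, it holds at $\tau=1/p$. This is \eqref{eq:quadratic}, and \eqref{eq:distance} follows as before.
\end{proof}

\section{Conclusions and open questions}\label{sec:conclusion}
We have shown that the distance bound of \cite{SRT} is the Johnson bound applied to $p$ translates of one codeword. For these codes, this accounts for the resemblance noticed in \cite{Golowich}. We have also shown that the bound remains true without any group.

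Corollary~\ref{cor:half} shows that \eqref{eq:distance} can be improved when $r+1$ is even, and it would be interesting to know how close \eqref{eq:distance} is to the true distance when $p$ is large. Another question is whether the distance of the folded codes in \cite{Golowich,GKT} admits an equally short analysis.

\end{document}
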